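\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cov}{\mathop{\rm cov}\nolimits}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\statement}[1]{\medskip\noindent{\bf #1:}\ }
\newcommand{\finish}{\hfill$\Box$\medskip}

\begin{document}
\title{\normalsize{\bf COVARIANCE, CONCURRENCE AND LOCAL OPERATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davis, Delbourgo and Jarvis proposed to quantify entanglement by maximising a
covariance of local operators. We determine how many covariances such a scheme
needs. If the smaller subsystem has $N$ levels, the concurrence of every pure
state is the maximum of a sum of $N-1$ covariances over an explicit,
state-independent set of observables. No smaller number gives an entanglement
monotone. With $k\le N-1$ terms, the worst-case factor by which local
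operations and classical communication raise the measure is at least
$\sqrt{(N-1)/k}$, and we attain this value for every $N$ and $k$. For mixed
states we obtain lower bounds on the localisable concurrence in all dimensions.
\end{abstract}

\section{Introduction}
A pure state of two subsystems is entangled exactly when some covariance
\begin{equation}
\cov_\rho(A,B)\equiv\langle A\otimes B\rangle-
\langle A\otimes1\rangle\langle1\otimes B\rangle
\end{equation}
fails to vanish, and many authors have tried to turn this fact into a measure
of entanglement. Davis, Delbourgo and Jarvis (DDJ) \cite{DDJ} maximised
$|\cov(A,B)|$ over local unitary transformations, taking for $A$ and $B$
``equal weight'' unitaries, whose eigenvalues are the $N$-th roots of unity.
For $N=2$ and $3$ the largest value singles out the maximally entangled states.
For $N=4$ they found that it does not, and attributed the failure to composite
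dimension.

Later work has taken two directions. Verstraete, Popp and Cirac \cite{VPC} kept
a single covariance and showed that for two qubits its maximum is the
concurrence. For two qutrits Popp {\em et al.}\ \cite{Popp} obtained an
inequality between that maximum and the entropy of entanglement. Treatments of
general $N$ have instead relied on complete sets of $N^2-1$ local observables.
They use the sum of all squared covariances \cite{SM,SB}, the sum of all local
variances \cite{Klyachko}, the full covariance matrix and the trace norm of its
cross block \cite{GG,Liu}, or the singular values of the full correlation
matrix \cite{Yang}. Yadin, Fadel and Gessner \cite{Yadin} met the same contrast
for steering, where a complete set of observables gives a monotone and a single
optimised observable does not. To our knowledge it has not been determined
where, between one covariance and a complete set, an entanglement measure first
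becomes possible.

As in \cite{DDJ}, a measure $E$ will be judged by the conditions of Vedral and
Plenio \cite{VP}:
\begin{enumerate}
\item It vanishes on the separable states and nowhere else.
\item It is unchanged by local unitaries.
\item It cannot be increased by local operations and classical communication
(LOCC).
\end{enumerate}
Let the subsystems have dimensions $2\le N^{(1)}\le N^{(2)}$, and write
$N=N^{(1)}$. We consider all maximised sums of $k$ covariances, and prove that
the conditions can be met on pure states {\em if and only if $k\ge N-1$}. At the
threshold we recover the concurrence \cite{Rungta},
\begin{equation}
\C(\psi)=\sqrt{2(1-\tr\sigma^2)},
\end{equation}
where $\sigma$ is the reduced state of subsystem 2. This extends the identity
of \cite{VPC} to all dimensions with the fewest possible terms. Below the
threshold we find the smallest possible violation of the third condition.

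The next section defines the measures and derives two bounds on covariances.
Section 3 contains the results for pure states, with one construction deferred
to an appendix. Section 4 explains what the same measures say about mixed
states.

\section{Covariances and conditional states}
Let $\K$ be a nonempty set of lists $(A_1,B_1;\ldots;A_k,B_k)$ of hermitian
operators. It must be chosen independently of the state, and be closed under
$A_a\to UA_aU^\dagger$, $B_a\to VB_aV^\dagger$ for unitary $U$ and $V$. We call
\begin{equation}\label{def}
E(\rho)=\sup_{\K}\ \sum_{a=1}^k\cov_\rho(A_a,B_a)
\end{equation}
a {\em $k$-term covariance measure} if, on pure states, it is finite and not
identically zero. The second condition then holds automatically. The definition
includes the following cases.
\begin{enumerate}
\item A maximised $|\cov(A,B)|$ with hermitian $A,B$ has one term.
\item With non-hermitian $A,B$, as in the equal weight measure, it has two.
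Indeed $|\cov(A,B)|=\max_\theta{\rm Re}\cov(e^{i\theta}A,B)$, and
${\rm Re}\cov(A'+iA'',B'+iB'')=\cov(A',B')+\cov(-A'',B'')$ for hermitian
$A',A'',B',B''$.
\item A maximised norm of a vector of $k$ covariances has $k$ terms, because a
norm is a maximum of linear functions.
\item The Hilbert--Schmidt and trace norms of the full matrix of covariances
are measures with $N^2-1$ terms, by the singular value decomposition.
\end{enumerate}

Write $\|X\|$ for the operator norm and $\|X\|_2$ for the Hilbert--Schmidt norm.
Let $\T$ be the real span of the products $A\otimes B$ of traceless hermitian
operators. Adding constants to the operators does not alter a covariance, so we
may remove their traces. The sum in (\ref{def}) is then $\tr(W\Delta_\rho)$, with
\begin{equation}
W=\sum_{a=1}^kA_a\otimes B_a\in\T,\qquad
\Delta_\rho=\rho-\rho^{(1)}\otimes\rho^{(2)}\in\T.
\end{equation}

\statement{Lemma 1}{\em For any covariance measure the operators $W$ form a
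bounded set, and $E(\rho)>0$ whenever $\Delta_\rho\ne0$.}

\statement{Proof}Local unitaries act irreducibly on $\T$, since it is the outer
tensor product of two absolutely irreducible adjoint representations. If
$\Delta_\rho\ne0$, its orbit therefore spans $\T$ and has Haar average zero. A
linear functional that is nonpositive on the orbit must then vanish on it, and
so on $\T$. Hence the convex hull of the orbit contains a ball of some radius
$r_\rho>0$ about the origin, and
$$E(\rho)\ge r_\rho\sup_\K\|W\|_2 .$$
Taking $\rho$ pure and entangled shows that the supremum is finite. It is
nonzero because $E$ is not identically zero.\finish

Now take a pure state and any orthonormal basis $|e_z\rangle$ of subsystem 1,
with projectors $P_z$. Expand
$|\psi\rangle=\sum_z\sqrt{q_z}\,|e_z\rangle|\phi_z\rangle$ with unit vectors
$|\phi_z\rangle$. The conditional states $\phi_z=|\phi_z\rangle\langle\phi_z|$
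satisfy $\sum_zq_z\phi_z=\sigma$, and direct expansion gives
\begin{gather}
\cov_\psi(P_z,B)=q_z\tr B(\phi_z-\sigma),\label{cond}\\
\sum_zq_z\|\phi_z-\sigma\|_2^2=2\sum_{z<w}q_zq_w(1-\tr\phi_z\phi_w)
=\tfrac12\C(\psi)^2.\label{spread}
\end{gather}
Equation (\ref{spread}) is the familiar gain in purity produced by a remote
measurement, which is also used in \cite{OV,YS}.

For hermitian $B=B_+-B_-$, split into positive and negative parts, define
$$\nu(B)=\sqrt{\|B_+\|^2+\|B_-\|_2^2}\ \le\ \|B\|_2 .$$
Only the largest positive eigenvalue contributes to $\nu$, a freedom that will be
needed in the appendix.

\statement{Lemma 2}{\em Let $\psi$ be pure.

(a) If $\Pi_z$ are orthogonal projectors of any rank with $\sum_z\Pi_z=1$, and
$\nu(B_z)^2\le2$ for all $z$, then $\sum_z\cov_\psi(\Pi_z,B_z)\le\C(\psi)$.

(b) If $A,B$ are hermitian and $\|A\|,\|B\|\le1$, then
$|\cov_\psi(A,B)|\le\C(\psi)$.}

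\statement{Proof}(a) By splitting each $\Pi_z$ and repeating $B_z$, we may assume
that the projectors have rank one. The operator $Y=\phi_z-\sigma$ has
nonpositive expectation on the hyperplane orthogonal to $|\phi_z\rangle$. So
$Y_+$ has rank at most one, and $\tr Y_+=\|Y_+\|_2$. For any hermitian $B$,
$$\tr BY\le\tr B_+Y_++\tr B_-Y_-\le\|B_+\|\,\|Y_+\|_2+\|B_-\|_2\|Y_-\|_2
\le\nu(B)\|Y\|_2 .$$
By (\ref{cond}) the sum of covariances is at most
$\sqrt2\sum_zq_z\|\phi_z-\sigma\|_2$. This is at most $\C(\psi)$ by
(\ref{spread}) and the Schwarz inequality.

(b) Use an eigenbasis of $A$, with eigenvalues $x_z$. Then
$$\cov_\psi(A,B)=\sum_{z<w}q_zq_w(x_z-x_w)\tr B(\phi_z-\phi_w).$$
The trace norm of $\phi_z-\phi_w$ is $2\sqrt{1-\tr\phi_z\phi_w}$, while
$\sum_{z<w}q_zq_w(x_z-x_w)^2={\rm var}(A)\le1$. The Schwarz inequality and
(\ref{spread}) complete the proof.\finish

\section{Covariance measures for pure states of two subsystems}
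We write $|\psi\rangle=\sum_{j=1}^N\sqrt{p_j}\,|j\rangle|j\rangle$ and call the
$p_j$ its Schmidt weights. By Nielsen's theorem \cite{Nielsen}, LOCC can convert
$\psi$ into $\psi'$ with certainty, written $\psi\to\psi'$, exactly when the
weights of $\psi$ are majorised by those of $\psi'$. In that case
$\C(\psi')\le\C(\psi)$.

By Lemma 1 every covariance measure satisfies the first condition on pure
states, so only the third is in doubt. We quantify its failure by the {\em gain}
\begin{equation}
\gamma(E)=\sup\left\{E(\psi')/E(\psi)\ :\ \psi\text{ entangled},\
\psi\to\psi'\right\}\ \ge1 .
\end{equation}
A monotone has $\gamma=1$. If $\gamma>1$, then no strictly increasing function of
$E$ is a monotone either.

\subsection{Pure state measures for $N=2$}
With $\sigma_1=|1\rangle\langle2|+|2\rangle\langle1|$ in the Schmidt bases,
\begin{equation}\label{qubit}
\cov_\psi(\sigma_1,\sigma_1)=2\sqrt{p_1p_2}=\C(\psi).
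\end{equation}
Together with Lemma 2(b) this gives the known result \cite{VPC} that one
maximised covariance equals the concurrence.

It matters that the concurrence appears as a {\em maximum}, since every trial
pair of observables then supplies a valid lower bound. For comparison, the
projectors on the Schmidt bases give
$\sum_j\cov(|j\rangle\langle j|,|j\rangle\langle j|)=\C^2/2$ in every dimension,
but other bases can overshoot this value. For qubits the eigenbases of
$\sigma_1$ give $\C/2$.

\subsection{Pure state measures for $N>2$}
The obstructions come from weakly entangled states. For $1\le r\le N-1$ let
$\psi_{r,\epsilon}$ have one Schmidt weight $1-\epsilon^2$ and $r$ weights
$\epsilon^2/r$. Averaging the last $N-1$ weights of $\psi_{r,\epsilon}$, zeros
included, produces those of $\psi_{N-1,\epsilon}$. Therefore
\begin{equation}\label{convert}
\psi_{N-1,\epsilon}\to\psi_{r,\epsilon}.
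\end{equation}
The local unitary orbit of $\psi_{r,\epsilon}$ consists of the vectors
$\sqrt{1-\epsilon^2}\,|\xi\rangle+\epsilon|\chi\rangle$. Here
$|\xi\rangle=|\alpha\rangle|\beta\rangle$ is any unit product vector, and $\chi$
is any unit vector in $\alpha^\perp\otimes\beta^\perp$ with $r$ Schmidt weights
equal to $1/r$. Both partial traces of $|\chi\rangle\langle\xi|$ vanish, so the
reduced states change only at second order in $\epsilon$. Thus
\begin{equation}\label{weak}
\Delta=\epsilon\,\bigl(|\chi\rangle\langle\xi|+|\xi\rangle\langle\chi|\bigr)
+O(\epsilon^2),
\end{equation}
with the error bounded in trace norm uniformly over the orbit.

\subsubsection{Equal weight and other normal operators}
The ambiguity found by DDJ is not confined to composite dimensions. The origin
is a convex combination of at most three $N$-th roots of unity. Use the
coefficients as Schmidt weights, let $A$ be diagonal with those roots in the
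corresponding places, and let $B$ be its complex conjugate. Both means vanish
and the covariance is 1. For every $N\ge4$, prime or not, a state of Schmidt
rank at most three therefore reaches the largest value.

One might hope that a better choice of eigenvalues would repair the measure.
None does, even for $N=3$.

\statement{Theorem 1}{\em Let $E=\sup|\cov(A,B)|$ be a covariance measure in
which $(A,B)$ ranges over any set of pairs of normal operators closed under
local unitaries. Then $\gamma(E)\ge\frac34\sqrt{N-1}$. In particular the equal
weight measure violates the third condition for every $N\ge3$.}

\statement{Proof}Let $d_A$ and $d_B$ be the diameters of the two spectra, and put
$D=\sup d_Ad_B>0$. On the span of two eigenvectors whose eigenvalues are $d_A$
apart, $A$ is a constant plus a phase times $\frac12d_A\sigma_1$, in a suitable
basis. The same holds for $B$, so (\ref{qubit}) gives
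$$E(\psi_{1,\epsilon})\ge\tfrac12D\epsilon\sqrt{1-\epsilon^2}.$$
In particular $D$ is finite.

By Jung's theorem \cite{Jung}, a plane set of diameter $d$ lies in a disc of
radius $d/\sqrt3$. After subtracting constants we may thus assume
$\|A\|\,\|B\|\le D/3$. For $r=N-1$, the overlap of $\chi$ with any unit product
vector has modulus at most $1/\sqrt{N-1}$. Both $(A\otimes B)|\xi\rangle$ and
$(A\otimes B)^\dagger|\xi\rangle$ are product vectors, so (\ref{weak}) gives
$$E(\psi_{N-1,\epsilon})\le\frac{2D\epsilon}{3\sqrt{N-1}}+O(\epsilon^2).$$
Now use (\ref{convert}) and let $\epsilon\to0$.\finish

\subsubsection{One observable for each outcome}
The remedy is to treat the subsystems differently. On the first we keep a single
basis, as an equal weight operator does. On the second we assign an observable
to each outcome, and these observables need not commute. Define
\begin{equation}\label{star}
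E_*(\rho)=\max\ \sum_{z=1}^N\cov_\rho(P_z,B_z),
\end{equation}
where the $P_z$ project on an orthonormal basis and the $B_z$ are hermitian with
$\tr B_z^2\le2$. Since $\sum_zP_z=1$, the sum equals
$\sum_{z<N}\cov_\rho(P_z,B_z-B_N)$. So $E_*$ has $N-1$ terms.

\statement{Theorem 2}{\em In all dimensions, $E_*(\psi)=\C(\psi)$ for every pure
state.}

\statement{Proof}Lemma 2(a) gives $E_*\le\C$, and both sides vanish on product
states. For entangled $\psi$, put $\omega=e^{2\pi i/N}$ and take the Fourier
transform of the Schmidt basis,
$|e_z\rangle=N^{-1/2}\sum_j\omega^{-jz}|j\rangle$. Then $q_z=1/N$ and
$|\phi_z\rangle=\sum_j\omega^{jz}\sqrt{p_j}\,|j\rangle$, so that
$$\phi_z-\sigma=\sum_{i\ne j}\omega^{(i-j)z}\sqrt{p_ip_j}\,|i\rangle\langle j|,
\qquad\|\phi_z-\sigma\|_2^2=\sum_{i\ne j}p_ip_j=\tfrac12\C^2$$
for every $z$. The operators $B_z=2(\phi_z-\sigma)/\C$ have $\tr B_z^2=2$, and by
(\ref{cond}) each contributes $\C/N$ to (\ref{star}).\finish

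Thus $E_*$ satisfies all three conditions on pure states. Its largest pure state
value, $\sqrt{2(1-1/N)}$, is reached only by the maximally entangled states,
whether $N$ is prime or composite.

For $N=3$ the result can be written with a single complex covariance, in the form
used by DDJ:
\begin{equation}\label{qutrit}
\C(\psi)=\max\bigl\{|\cov_\psi(A,B)|:\ A\text{ equal weight},\
\tr B^2=0,\ \tr B^\dagger B=4\bigr\}.
\end{equation}
To see this, absorb the phase of the covariance into $B$ and write
$A=\sum_z\omega^zP_z$. Then ${\rm Re}\cov(A,B)$ is the sum in (\ref{star}) with
$B_z=(\omega^zB+\omega^{-z}B^\dagger)/2$, and $\tr B_z^2=2$. The optimal $B_z$
above arise from the weighted cyclic shift
$B=(4/\C)\sum_j\sqrt{p_{j+1}p_j}\,|j+1\rangle\langle j|$, which meets both
constraints. This $B$ is generally not normal, in agreement with Theorem 1.

\subsubsection{Fewer than $N-1$ covariances}
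We now show that the number of terms in Theorem 2 cannot be reduced, whichever
monotone one aims for, and we find the exact cost of using fewer.

\statement{Theorem 3}{\em For $1\le k\le N-1$, the minimum of $\gamma(E)$ over
all $k$-term covariance measures is
$$\sqrt{\frac{N-1}{k}}\,.$$
It is attained by an explicit measure $E_k$ which satisfies, on all pure states,}
\begin{equation}\label{sandwich}
\sqrt{\frac{k}{N-1}}\ \C(\psi)\le E_k(\psi)\le\C(\psi).
\end{equation}

\statement{Proof}Let $E$ be any $k$-term measure. Fix a list, with operator $W$,
and a product vector $\xi$. Let $\eta$ be the projection of $W|\xi\rangle$ on
$\alpha^\perp\otimes\beta^\perp$. By (\ref{weak}) the sum of covariances is
$2\epsilon\,{\rm Re}\langle\chi|\eta\rangle+O(\epsilon^2)$, and by Lemma 1 the
error is uniform over $\K$.

Let $\eta_1\ge\eta_2\ge\cdots$ be the singular values of the coefficient matrix
of $\eta$. By Ky Fan's maximum principle \cite{HJ}, the largest value of
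${\rm Re}\langle\chi|\eta\rangle$, over $\chi$ with $r$ equal Schmidt weights, is
$(\eta_1+\cdots+\eta_r)/\sqrt r$. Hence
\begin{equation}\label{slope}
E(\psi_{r,\epsilon})=\frac{2\mu_r}{\sqrt r}\,\epsilon+O(\epsilon^2),\qquad
\mu_r=\sup_{W,\,\xi}\,(\eta_1+\cdots+\eta_r)<\infty .
\end{equation}
The vector $\eta$ is a sum of $k$ product vectors. So $\eta_j=0$ for $j>k$, and
$\mu_{N-1}=\mu_k$.

Moreover $\mu_k>0$. Otherwise every $W$ would have zero trace against all
operators $|\alpha\rangle\langle\alpha'|\otimes|\beta\rangle\langle\beta'|$ with
$\alpha'\perp\alpha$ and $\beta'\perp\beta$. Their complex span contains $\T$, so
every $W$ would vanish. Equations (\ref{convert}) and (\ref{slope}) now give
$$\gamma(E)\ge\lim_{\epsilon\to0}
\frac{E(\psi_{k,\epsilon})}{E(\psi_{N-1,\epsilon})}=\sqrt{\frac{N-1}{k}}\,.$$

For the converse take $E_{N-1}=E_*$. For $k<N-1$ define
\begin{align}
E_1(\rho)&=\max\bigl\{\cov_\rho(A,B):\ \|A\|,\|B\|\le1\bigr\},\\
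E_k(\rho)&=\max\Bigl\{\sum_{z=1}^{k+1}\cov_\rho(\Pi_z,B_z):\
\nu(B_z)^2\le2\Bigr\}\qquad(k\ge2).
\end{align}
All operators are hermitian, and the $\Pi_z$ are orthogonal projectors summing
to 1. Eliminating $\Pi_{k+1}$ leaves $k$ terms. The upper bound in
(\ref{sandwich}) is Lemma 2, and the lower bound is proved in Appendix A. If
$\psi\to\psi'$, it follows that
$$E_k(\psi')\le\C(\psi')\le\C(\psi)\le\sqrt{(N-1)/k}\ E_k(\psi),$$
as required.\finish

Two consequences are worth recording. First, the constant in (\ref{sandwich}) is
the best possible for any $k$-term approximation to the concurrence, since a
larger one would give a smaller gain. Second, (\ref{slope}) holds for any number
of terms and shows that covariance measures grow linearly in $\epsilon$. The
entropy of entanglement grows like $\epsilon^2\log(1/\epsilon)$, so it is never a
covariance measure.

\subsection{Pure state measures for $N^{(1)}\ne N^{(2)}$}
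None of the proofs required equal dimensions. Theorems 1--3 depend only on the
smaller dimension $N$, and the basis in (\ref{star}) is chosen in the smaller
subsystem. For example, DDJ observed that their measure cannot reach 1 for spin
$\frac12\,\otimes$ spin 1. In that case $E_*$ has a single term, and among pure
states it equals 1 precisely on the maximally entangled ones.

\section{Covariance measures for mixed states}

\subsection{Separable states}
By Lemma 1 a covariance measure is positive on every correlated state, separable
or not. No number of terms can therefore secure the first condition for mixed
states.

DDJ also tried the alternative covariance
$C_\rho(A,B)=\frac12\tr([\rho,A\otimes1][1\otimes B,\rho])$, and found a
separable state on which it is nonzero. Their example extends to every list with
$W\ne0$. If $\rho=(a\otimes b+a'\otimes b')/2$ with rank one projectors
$a,a',b,b'$, expanding the commutators gives
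$$\sum_{j=1}^kC_\rho(A_j,B_j)=\tfrac14\tr\bigl(W\,[a,a']\otimes[b,b']\bigr).$$
The operators $[a,a']\otimes[b,b']$ span $\T$, and exchanging $b$ with $b'$
reverses the sign. So the sum is positive on some separable state.

The standard remedy is the convex roof, the least average of $E_*$ over pure
state decompositions of $\rho$. By Theorem 2 this is the mixed state
concurrence, which is known to satisfy all three conditions, the third also on
average \cite{Vidal,RC}. By Theorem 3, no extension to mixed states can achieve
this from a measure with fewer than $N-1$ terms.

\subsection{Localisation procedures}
Covariances of a mixed state also bound the entanglement that can be recovered
with outside help. Let $\rho$ be the reduced state of a pure state $\Psi$ shared
with finitely many helpers, of any finite dimensions. The helpers measure one
after another in orthonormal bases, each of which may depend on earlier
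outcomes. Let ${\cal L}(\Psi)$ be the largest average concurrence that they can
leave between subsystems 1 and 2. This is the localisable entanglement of
\cite{VPC,Popp}, in the version that allows classical communication. Those
papers bound localisable entanglement by a single covariance, for qubits and for
qutrits.

\statement{Theorem 4}{\em In all dimensions
${\cal L}(\Psi)\ge|\cov_\rho(A,B)|$ for hermitian $A,B$ with
$\|A\|,\|B\|\le1$. If $N\le3$, then ${\cal L}(\Psi)\ge E_*(\rho)$, with equality
when $\rho$ is pure. The latter inequality fails for some $\Psi$ whenever
$N\ge4$.}

\statement{Proof}Take a list with two terms, one of which may be zero, and put
$G=A_1+iA_2-\langle A_1+iA_2\rangle$. Tracing $G|\Psi\rangle\langle\Psi|$ over
everything except the first helper leaves a traceless matrix. Every traceless
matrix has zero diagonal in some orthonormal basis \cite{HJ}. We let the helper
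measure in that basis, a device borrowed from local state discrimination
\cite{Walgate}. Then $\langle G\rangle=0$ after each outcome, so
$\langle A_1\rangle$ and $\langle A_2\rangle$ are unchanged.

Repeat this for each helper. The final pure states $\psi_s$, which occur with
probabilities $\pi_s$, all have the original means of $A_1$ and $A_2$. Once
$\langle A_a\rangle$ is fixed, $\cov(A_a,B_a)$ is linear in the state. Therefore
$$\sum_s\pi_s\cov_{\psi_s}(A_a,B_a)=\cov_\rho(A_a,B_a),\qquad a=1,2.$$
Applying Lemma 2(b) to each $\psi_s$ proves the first claim. For $N\le3$ the lists
defining $E_*$ have at most two terms, so Theorem 2 proves the second.

For $N\ge4$ we use an example of the kind familiar from dephasing channels that
are not mixtures of unitaries \cite{LS}. Take one qubit as helper and
$$|\Psi\rangle=\tfrac12\sum_{z=1}^4|z\rangle|z\rangle|t_z\rangle,$$
where the Bloch vectors $\vec t_z$ form a regular tetrahedron. Choose
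$P_z=|z\rangle\langle z|$, with $B_z=\sqrt{8/3}\,(|z\rangle\langle z|-\rho^{(2)})$
for $z\le4$ and $B_z=0$ otherwise. This gives $E_*(\rho)\ge\sqrt{3/2}$. A helper
outcome with unit Bloch vector $\vec v$ leaves Schmidt weights
$(1+\vec v\cdot\vec t_z)/4$, whose squares always sum to $1/3$. Hence
${\cal L}(\Psi)=\sqrt{4/3}<E_*(\rho)$.\finish

\section{Conclusion}
A maximised sum of covariances can measure pure state entanglement in any
dimension, and the number of terms it needs is exactly $N-1$. That many terms
reproduce the concurrence. With $k$ terms below the threshold, the smallest
achievable gain under LOCC is $\sqrt{(N-1)/k}$. The difficulty met by DDJ does
not depend on whether $N$ is prime. Close to a product state, $k$ covariances can
respond to only $k$ of the $N-1$ small Schmidt weights.

The lower bound applies to every set of observables, including a single list
varied only by local unitaries. The measures that attain it also vary the
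eigenvalues of the $B_z$. We have not determined how many terms a monotone needs
when the list is fixed up to local unitaries.

\appendix
\section{The Lower Bound for the Measures $E_k$}
Put $n=N-1$ and $m=k+1$, and assume $k<n$. Let $\psi$ be entangled, with
$p_1\ge\cdots\ge p_N$. Call the levels $j\le m$ the head and the other $n-k$
levels the tail. Define
$$\tau=\sum_{j>m}p_j,\qquad u=\frac{\tau}{n-k},\qquad
H=\sum_{\substack{i,j\le m\\ i\ne j}}p_ip_j>0,\qquad
L=\sum_{i\ne j}p_ip_j=\tfrac12\C^2 .$$
Every weight in the head is at least $u$. We shall prove that
\begin{equation}\label{two}
\frac kn\,L\ \le\ H+ku\tau\ \le\ \tfrac12E_k(\psi)^2,
\end{equation}
which gives the lower bound in (\ref{sandwich}).

\medskip\noindent{\em The first inequality.} We have
$$\frac knL-H=\frac kn-(1-\tau)^2+\Bigl(1-\frac kn\Bigr)\sum_{j\le m}p_j^2
-\frac kn\sum_{j>m}p_j^2 .$$
At fixed $\tau$ this is largest when the tail is flat and the head is as uneven
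as possible, that is for $p=(1-nu,u,\ldots,u)$. There
$$L=2nu(1-nu)+n(n-1)u^2,\qquad H=2ku(1-nu)+k(k-1)u^2,$$
so the largest value is $k(n-k)u^2=ku\tau$.

\medskip\noindent{\em Sharing out the tail.} For the second inequality we apply
the construction of Theorem 2 to the head, and distribute the tail levels
cyclically among the outcomes. For $z=1,\ldots,m$ let $Q_z$ project, in either
subsystem, on the tail levels with $j\equiv z\pmod m$. Let $\tau_z$ be their
total weight. Since the $p_j$ are in decreasing order,
\begin{equation}\label{share}
\tau_1\ge\tau_2\ge\cdots\ge\tau_m\ge\tau_1-p_{m+1},\qquad
p_{m+1}\le\frac1{m+1}.
\end{equation}

\medskip\noindent{\em The second inequality for $k=1$.} Take
$A=B=\sigma_1+Q_1-Q_2$, which has norm 1. By (\ref{share}),
$0\le\tau_1-\tau_2\le\min(\tau,1/3)$. Hence
$$E_1(\psi)\ge2\sqrt{p_1p_2}+\tau-(\tau_1-\tau_2)^2
\ge2\sqrt{p_1p_2}+\tfrac23\tau .$$
As $H=2p_1p_2$ and $\sqrt{p_1p_2}\ge u$, we obtain
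$\frac12E_1(\psi)^2\ge H+\frac43u\tau$, which suffices.

\medskip\noindent{\em The second inequality for $k\ge2$.} With
$\omega=e^{2\pi i/m}$, set
$$|e_z\rangle=\frac1{\sqrt m}\sum_{j\le m}\omega^{-jz}|j\rangle,\qquad
Y_z=\sum_{\substack{i,j\le m\\ i\ne j}}
\omega^{(i-j)z}\sqrt{p_ip_j}\,|i\rangle\langle j| .$$
The $Y_z$ are unitarily equivalent and traceless, with $\|Y_z\|_2^2=H$. Each is a
positive rank one operator minus a positive diagonal one, so it has exactly one
positive eigenvalue $\lambda$. The expectation of $Y_m$ in the uniform
superposition of the head levels shows that $\lambda\ge ku$. Choose
$$\Pi_z=|e_z\rangle\langle e_z|+Q_z,\qquad B_z=\sqrt{2/H}\,(Y_z+\lambda Q_z).$$
Adding $\lambda Q_z$ changes neither the largest eigenvalue of $Y_z$ nor its
negative part. So $\nu(B_z)^2=2$, and the list is admissible.

In the state $\psi$ we have
$$\langle\Pi_z\otimes Y_z\rangle=\frac Hm,\qquad\langle1\otimes Y_z\rangle=0,
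\qquad\langle\Pi_z\otimes Q_z\rangle=\langle1\otimes Q_z\rangle=\tau_z,$$
and $q_z\equiv\langle\Pi_z\otimes1\rangle=(1-\tau)/m+\tau_z$. Therefore
$$E_k(\psi)\ge\sqrt{2/H}\,\Bigl(H+\lambda\sum_z\tau_z(1-q_z)\Bigr).$$
Summing (\ref{share}) gives $m\tau_1\le\tau+(m-1)p_{m+1}$. Since $m\ge3$,
$$q_z\le\frac1m+\frac{m-1}{m(m+1)}=\frac2{m+1}\le\frac12 .$$
It follows that $E_k(\psi)\ge\sqrt{2/H}\,(H+ku\tau/2)$. Squaring completes the
proof of (\ref{two}).

\end{document}
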